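# Radiation from Kerr black holes: A real short-ranged potential without singular frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial Teukolsky equation has a complex, long-ranged potential. The Sasaki-Nakamura equation and its generalization by Hughes have short-ranged potentials, but these are still complex. The Chandrasekhar-Detweiler potentials can be real, but each fails at some frequencies. I give a single rule, for every integer spin weight, that turns the Teukolsky equation into a Schrödinger equation whose potential is real, short ranged, and free of poles on and outside the event horizon. The rule works whenever the Teukolsky-Starobinsky constant is positive. When the constant is not positive, no transformation with rational coefficients gives a real equation. The result covers every electromagnetic and gravitational mode of nonzero real frequency on a subextremal hole, including the superradiant modes. The gravitational potential is given in closed form.

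## I. Introduction

Teukolsky [1] found that the equations for linear fields of spin weight $s$ separate on a Kerr background. For a mode proportional to $e^{im\phi-i\omega t}$, the radial function obeys

$$
\Delta^{-s}\left(\Delta^{s+1}R'\right)'+\left[\frac{K^2-is\Delta'K}{\Delta}+4is\omega r-\lambda\right]R=0 .\tag{1.1}
$$

Here $\Delta=r^2-2Mr+a^2$ has zeros $r_-\le r_+$, $K=\omega r^2+K_0$ with $K_0=a^2\omega-am$, and $\lambda$ is the separation constant.

The terms containing $s$ cause two difficulties. They are long ranged, so the ingoing and outgoing waves differ by powers of $r$ at infinity and of $\Delta$ at the horizon. They are also complex, so flux conservation is not a simple Wronskian identity. A scalar field has neither difficulty. It obeys

$$
\frac{d^2Z}{dr_*^2}+\left[\frac{K^2}{(r^2+a^2)^2}-V\right]Z=0,\qquad \frac{dr_*}{dr}=\frac{r^2+a^2}{\Delta},\tag{1.2}
$$

with a real potential $V$ that is $O(\Delta/r^4)$ throughout $r\ge r_+$. One would like such an equation for every $s$.

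Chandrasekhar [2] obtained one for $a=0$. For rotating holes, Chandrasekhar and Detweiler [3,4] constructed several short-ranged potentials and showed how to make them real; see [5] for corrected formulas. These potentials are singular for certain radii and frequencies [6]. In reviewing them, Hughes [7] observed that one must switch among several equations, since no one of the rules serves at all frequencies.

Sasaki and Nakamura [8] gave up reality and found a well-behaved equation for $s=-2$. Hughes [7] extended their method to any integer $s$, leaving certain functions to be chosen by trial. Lo [9] worked out all the cases $|s|\le2$, and the formalism has since been extended to include sources [10]. For $a\neq0$ and $s\neq0$, these equations in general have complex coefficients and a first-derivative term.

For $|s|=1$ a real equation also follows from the separation of Maxwell's equations by Lunin [11] and by Frolov, Krtouš, Kubizňák and Santos [12]. Dolan [13] relates it to Eq. (1.1). Direct separations have recently been found for spin-2 fields as well [14]; I do not use them. For $|s|\ge2$, I know of no earlier potential that has been shown to be both real and nonsingular at all frequencies.

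In this paper I construct such a potential for every integer spin weight, and determine exactly when this can be done. The transformation is found from a finite linear system and one quadratic equation. Two ingredients are old: integer shifts of the exponents of a differential equation are Schlesinger transformations [15], and the use of the Teukolsky-Starobinsky identities to obtain real equations goes back to [3,4]. The new step is to arrange that the determinant of the transformation is an even quadratic in $r$. This quadratic is nonnegative at the *inner* horizon, and so cannot vanish farther out.

A prime denotes $d/dr$ and an overbar denotes complex conjugation. I write

$$
g=2i\omega,\qquad D=\Delta\frac{d}{dr},\qquad J_-=\frac{d}{dr}-\frac{iK}{\Delta},\qquad R_k=J_-^kR ,
$$

and $\Theta$ is a real function with $\Theta'=K/\Delta$. Section II collects properties of Eq. (1.1). Section III constructs a two-dimensional space of transformations, and Sec. IV selects from it the ones that give Eq. (1.2). Sections V and VI treat the physical spins, and Sec. VII concludes.

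## II. Solutions of the radial equation

Throughout, $M>0$, $|a|\le M$, and $\omega\ne0$, $m$, $\lambda$ are real. If $|a|=M$, I also require $K(M)\neq0$. At the excluded frequencies, Eq. (1.1) is solved by hypergeometric or confluent hypergeometric functions.

It suffices to take $s=-n$ with $n$ a positive integer. Indeed, if $R$ solves Eq. (1.1) with $s=n$, then $\Delta^n\bar R$ solves it with $s=-n$ and with $\lambda$ replaced by $\lambda+2n$. Setting $R=e^{i\Theta}u$ gives $R_k=e^{i\Theta}u^{(k)}$ and

$$
\Delta u''+\left[2iK+(1-n)\Delta'\right]u'-\left[(2n-1)gr+\lambda\right]u=0 .\tag{2.1}
$$

The following local solutions are standard [16]. All the series may be differentiated term by term. At infinity,

$$
R^{\rm out}\sim e^{i\Theta}\left[f(r)+O(1/r)\right],\qquad
R^{\rm in}\sim e^{-i\Theta}\left[\frac1r+\left(\frac{\lambda-2n}{g}-2nM\right)\frac1{r^2}+\cdots\right].\tag{2.2}
$$

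Here $f=\sum_k f_kr^k$ is the monic polynomial of degree $2n-1$ determined by

$$
\begin{aligned}
g(2n-k)f_{k-1}={}&[k(k+1-2n)-\lambda]f_k+2(k+1)[iK_0-M(k+1-n)]f_{k+1}\\
&+a^2(k+1)(k+2)f_{k+2},\qquad k=2n-1,\dots,1 .
\end{aligned}\tag{2.3}
$$

Let $r_h$ denote either zero of $\Delta$. If $K(r_h)\ne0$, there are solutions

$$
R^a\sim e^{i\Theta}(1+\cdots),\qquad R^b\sim\Delta^ne^{-i\Theta}(1+\cdots),\tag{2.4}
$$

with power series in $r-r_h$. The series converge for $|a|<M$ and are asymptotic for $|a|=M$. If $K(r_h)=0$, the exponents are $0$ and $n$, and a logarithm can first appear at order $(r-r_h)^n$. In every case, $D^jR_k$ grows at most logarithmically as $r\downarrow r_h$, for all $j\ge 0$ and $k\le n$.

The Teukolsky-Starobinsky identities [17,18] state that the antilinear map $\mathcal T$ below takes solutions to solutions, and that its square is a constant:

$$
\mathcal TR=\overline{\Delta^nR_{2n}},\qquad \mathcal T^2=\mathcal C .\tag{2.5}
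$$

The constant $\mathcal C$ is a real polynomial in the parameters. If $n\le2$ and $\lambda$ is an angular eigenvalue, then $\mathcal C>0$; for higher spin it can be negative [19]. From Eq. (2.2),

$$
\mathcal TR^{\rm in}=g^{2n}R^{\rm out}.\tag{2.6}
$$

By a *variable* I mean an expression $X[R]=\alpha R+\beta R'$ with $\alpha,\beta$ rational in $r$, regarded as a linear map on solutions. Derivatives of variables are again variables, by Eq. (1.1). Given a basis of solutions $R^{(1)},R^{(2)}$, define

$$
[X,Y]=\frac{X[R^{(1)}]\,Y[R^{(2)}]-X[R^{(2)}]\,Y[R^{(1)}]}{\Delta^{1-n}\left(R^{(1)}R^{(2)\prime}-R^{(2)}R^{(1)\prime}\right)},\qquad \eta_X=[X,DX].\tag{2.7}
$$

The denominator is constant; it equals $-g$ for the pair $R^{\rm out},R^{\rm in}$. The bracket is a rational function independent of the basis, and it obeys the Leibniz rule. The function $\eta=\eta_X$ is $\Delta^n$ times the determinant of the map $(R,R')\mapsto(X,X')$. Where $\eta\neq0$, the inverse map is

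$$
R=\frac{[R,DX]\,X-[R,X]\,DX}{\eta}.\tag{2.8}
$$

**Lemma 1.** *No nonzero variable annihilates $R^{\rm in}$.*

*Proof.* Otherwise $\psi=R^{{\rm in}\prime}/R^{\rm in}$ is rational. At an ordinary point any pole of $\psi$ has residue $1$. At $r_h$, the local solutions show that the real part of the residue is $0$, $n$ or $2n$. The sum of the residues therefore has nonnegative real part. But this sum is the coefficient of $1/r$ in $\psi$ at infinity, whose real part is $-1$ by Eq. (2.2). ∎

## III. A two-dimensional space of transformations

Assume in this section that $\mathcal C>0$. Put $C=\sqrt{\mathcal C}$ and $\kappa=C/(2\omega)^{2n}$, and define

$$
R^\sharp=\frac{(-1)^n}{C}\,\mathcal TR,\qquad X^\sharp[R]=\overline{X[R^\sharp]} .
$$

Both operations are antilinear involutions, and $X^\sharp$ is again a variable. Call $X$ *real* if $X^\sharp=X$. Then $DX$ is real too. Equation (2.6) says that $R^{\rm out}=\kappa(R^{\rm in})^\sharp$, so real variables satisfy

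$$
X[R^{\rm out}]=\kappa\,\overline{X[R^{\rm in}]},\qquad
[X,Y]=-\frac{\kappa}{\omega}\,{\rm Im}\left(\overline{X[R^{\rm in}]}\;Y[R^{\rm in}]\right).\tag{3.1}
$$

In particular their brackets are real. Write $X[R^{\rm in}]\sim e^{-i\Theta}\varphi$, where $\varphi$ is a Laurent series in $1/r$. For real $X$,

$$
\eta\sim\frac{\kappa}{\omega}\left[K|\varphi|^2-\Delta\,{\rm Im}(\bar\varphi\varphi')\right].\tag{3.2}
$$

If $\varphi=0$, then $X[R^{\rm in}]$ and $X[R^{\rm out}]$ both decay faster than any power. The same then holds for the rational functions $\alpha$ and $\beta$, so they vanish. Hence a nonzero real variable has $\varphi\ne0$ and $\eta\not\equiv0$.

Let $\mathcal V$ be the space of variables with three properties:

1. The coefficients have no poles except at $r_\pm$.
2. For every solution, $X$ and $DX$ grow at most logarithmically as $r\downarrow r_\pm$.
3. For every solution, $X$ is bounded as $r\to\infty$.

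This space is invariant under $\sharp$, so it is the complexification of its real part. For $X\in\mathcal V$ write $X[R^{\rm out}]\sim x_+e^{i\Theta}$ and $\varphi=x+y/r+\cdots$.

A rational function with logarithmic growth has no pole. Thus $[X,Y]$ and $[X,DY]$ are polynomials for $X,Y\in\mathcal V$. By Eq. (3.1) the first is constant and the second is at most quadratic. For real $X$, Eq. (3.2) gives

$$
\eta=\kappa\left[|x|^2r^2+2\,{\rm Re}(\bar xy)\,r\right]+{\rm const}.\tag{3.3}
$$

**Lemma 2.** *The space $\mathcal V$ has dimension two. It consists of the variables*

$$
X=\sum_{k=0}^n(A_kr+B_k)R_k\tag{3.4}
$$

*whose constant coefficients satisfy*

$$
\sum_{k=0}^n(A_kr+B_k)f^{(k)}(r)={\rm const}.\tag{3.5}
$$

*Moreover, one of the following holds:*

*(a) $X\mapsto x$ is a bijection from the real part of $\mathcal V$ onto $\mathbb C$;*

*(b) $\mathcal V$ is spanned by $\chi$ and $r\chi$, where $\chi$ is real and $\eta_\chi=1$.*

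*Proof.* The variables (3.4) have properties 1 and 2, and they are bounded on $R^{\rm in}$. Condition (3.5) makes them bounded on $R^{\rm out}$. It forces $A_0=0$, so the constant on its right side is $x_+$. It imposes $2n$ linear equations on $2n+2$ unknowns.

Different coefficients give different variables. If not, a nonzero operator $\sum(A_kr+B_k)(d/dr)^k$ would annihilate every solution of Eq. (2.1). Such an operator has at most one finite singular point, and that point is regular. For $|a|=M$ this is incompatible with the exponential singularity of $e^{-i\Theta}R^b$ at $r=M$.

For $|a|<M$ it is incompatible with the presence of a nonanalytic $u$ at each of $r_+$ and $r_-$. Such a $u$ exists by Eq. (2.4) when $K(r_h)\ne0$. When $K(r_h)=0$, analyticity of every $u$ would make $\mathcal TR$ vanish at $r_h$ for every $R$. That is impossible, because $\mathcal T$ is onto and one solution has exponent $0$. Hence the variables (3.4)–(3.5) span at least two dimensions.

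It remains to show that $\dim\mathcal V\le2$. If $x$ is injective on real variables, this is immediate and (a) holds. Otherwise take a real $\chi\neq0$ with $x=0$. By Eq. (3.2), $\eta_\chi$ is a positive constant, which can be scaled to $1$. For any $Y\in\mathcal V$ the constant $[\chi,Y]$ tends to zero at infinity, so it vanishes and $Y=\rho\chi$ with $\rho$ rational. Then $\eta_Y=\rho^2$, so $\rho$ is a polynomial of degree at most one. This is (b). ∎

In case (a), the amplitudes $(x_+,x)$ determine $X$, since their common kernel is invariant under $\sharp$ and contains no nonzero real variable. The amplitudes of $X^\sharp$ are $(\kappa\bar x,\bar x_+/\kappa)$. Hence, in case (a),

$$
X\ \text{is a multiple of a real variable}\iff |x_+|=\kappa|x|.\tag{3.6}
$$

The next lemma supplies the sign on which the construction rests.

**Lemma 3.** *Let $X,Y\in\mathcal V$ be real, and let $P=A_nr+B_n$ be the coefficient of $R_n$ in $X$. Then, as polynomials modulo $\Delta$,*

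$$
\eta\equiv C|P|^2,\qquad [DX,DY]\equiv K^2[X,Y],\qquad [DX,D^2X]\equiv K^2\eta .\tag{3.7}
$$

*Proof.* All the brackets are polynomials, by the logarithmic bounds. Suppose first that $|a|<M$ and $K(r_\pm)\neq0$. At $r_h$, put

$$
d=\Delta'(r_h),\qquad K_h=K(r_h),\qquad \Pi=\prod_{j=1}^n\left(j^2d^2+4K_h^2\right).
$$

Applying $J_-$ repeatedly to $R^b$ gives

$$
e^{i\Theta}X[R^b]\to P(r_h)\prod_{j=1}^n(jd-2iK_h),\qquad
\mathcal TR^b=\prod_{j=1-n}^{n}(jd+2iK_h)\;R^a .
$$

The denominator in Eq. (2.7) is $nd-2iK_h$ for the pair $R^a,R^b$. It is therefore $-2iK_h\Pi/C$ for the pair $(R^b)^\sharp,R^b$. So for any real variables $F,G$,

$$
[F,G]=-\frac{C}{K_h\Pi}\,{\rm Im}\left(\overline{F[R^b]}\;G[R^b]\right).
$$

Each application of $D$ multiplies the limit of $e^{i\Theta}X[R^b]$ by $-iK_h$. The three relations (3.7) follow at both zeros of $\Delta$.

The parameters just treated are dense among those allowed. By Lemma 2 the linear system (3.5) has constant rank, so $\mathcal V$ and its real part vary continuously with the parameters. Divisibility by $\Delta$ is preserved in the limit, which covers the remaining cases. ∎

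## IV. The real wave equation for Kerr holes

**Theorem 1.** *Let $\mathcal C>0$. Up to scale, exactly two nonzero variables (3.4)–(3.5) have $\eta$ even in $r$. Each can be scaled so that the following hold.*

*(i) Either $\eta=r^2+b$ with $b$ real, or $\eta=1$. In both cases $\eta>0$ for all $r\ge r_+$.*

*(ii) The variable satisfies*

$$
\eta\left(\frac{\Delta X'}{\eta}\right)'+\left(\frac{K^2}{\Delta}-U\right)X=0,\tag{4.1}
$$

*where $\eta U$ is a real polynomial whose degree is at most that of $\eta$.*

*(iii) With $H=\sqrt{(r^2+a^2)/\eta}$, the function $Z=HX$ satisfies Eq. (1.2) with*

$$
V=\frac{\Delta U}{(r^2+a^2)^2}+\frac1H\frac{d^2H}{dr_*^2}.\tag{4.2}
$$

*This potential is real and rational, and it is $O(\Delta/r^4)$ throughout $r\geq r_+$. The map from $R$ to $Z$ is invertible at every $r>r_+$.*

*Proof.* **The two even variables.** In case (b) of Lemma 2, $(c_1r+c_0)\chi$ has $\eta=(c_1r+c_0)^2$. The even variables are $\chi$ and $r\chi$.

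In case (a), take real variables $X,\tilde X$ with $\kappa|x|^2=1$ and $\tilde x=ix$. Equation (3.1) gives $[X,\tilde X]=-1/\omega$. Since this bracket has no $1/r$ term,

$$
0={\rm Im}(\bar x\tilde y+\bar y\tilde x)={\rm Re}(\bar{\tilde x}\tilde y)+{\rm Re}(\bar xy).
$$

By Eq. (3.3), the linear terms of $\eta_X$ and $\eta_{\tilde X}$ are opposite. Rotating the pair through a right angle exchanges these terms, so at some intermediate angle both vanish. Then $\eta=r^2+b$ and $\tilde\eta=r^2+\tilde b$.

Set $W=\omega[X,D\tilde X]=\omega[\tilde X,DX]$. Its $r^2$ coefficient is proportional to ${\rm Re}(\bar x\tilde x)=0$, so $W=\gamma r+\delta$ with real constants $\gamma,\delta$. Taking brackets with $X$ and $\tilde X$ verifies the system

$$
DX=WX-\omega\eta\tilde X,\qquad D\tilde X=\omega\tilde\eta X-W\tilde X .\tag{4.3}
$$

Its determinant is $[DX,D\tilde X]/[X,\tilde X]$, which equals $K^2$ modulo $\Delta$ by Lemma 3. The determinant and $K^2$ have the same quartic term and no cubic term. Thus, for some constant $\mu$,

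$$
\omega^2\eta\tilde\eta-W^2=K^2-\mu\Delta .\tag{4.4}
$$

Comparing linear terms gives $\gamma\delta=-M\mu$.

I claim that $\gamma\ne0$. If $\gamma=0$, then $\mu=0$ and every variable in $\mathcal V$ is even. A rotation through a right angle reverses $\delta$, so we can rotate the pair until $\delta=0$. Equation (4.4) then forces $\omega\eta=\omega\tilde\eta=K$, and Eq. (4.3) gives $D(X+i\tilde X)=iK(X+i\tilde X)$. Hence $(X+i\tilde X)[R^{\rm in}]$ is a constant multiple of $e^{i\Theta}$. By Eq. (2.2) that constant is zero, contradicting Lemma 1.

The linear term of $\eta$ for $c_1X+c_2\tilde X$ is $2c_1c_2\gamma r/\omega$. So the only even variables are the multiples of $X$ and of $\tilde X$.

**Positivity.** The case $\eta=1$ is trivial. Otherwise Lemma 3 gives

$$
r_-^2+b=C|P(r_-)|^2\ge0 .
$$

Since $r_-\ge0$, it follows that $\eta>0$ for all $r>r_-$. This proves (i) for $|a|<M$. For $|a|=M$ we must also exclude $\eta(M)=0$. In that event $P(M)=0$, and $\eta\equiv C|P|^2$ makes $\eta$ a multiple of $(r-M)^2$, which is not even.

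**The equation.** Any three variables obey a linear relation whose coefficients are their brackets. For $X$, $DX$ and $D^2X$ it reads

$$
\eta\,D^2X-(D\eta)\,DX+[DX,D^2X]\,X=0 .
$$

This is Eq. (4.1) with $\eta U=(K^2\eta-[DX,D^2X])/\Delta$, a real polynomial by Lemma 3. Inserting $X=e^{-i\Theta}\varphi$ gives

$$
U\varphi=(\Delta\varphi')'-2iK\varphi'-iK'\varphi-\frac{\eta'}{\eta}\left(\Delta\varphi'-iK\varphi\right).
$$

If $\eta=r^2+b$, then $x\neq0$ and this shows that

$$
v\equiv U(\infty)=g\,y/x .\tag{4.5}
$$

If $\eta=1$, then $\varphi$ begins at order $1/r$ and the right side is $O(1/r)$. In both cases $U$ is bounded at infinity, which proves (ii).

Substituting $X=Z/H$ in Eq. (4.1) gives Eqs. (1.2) and (4.2). By (i) and (ii), $V/\Delta$ is rational, has no pole in $r\ge r_+$, and is $O(r^{-4})$. The inverse transformation is Eq. (2.8). ∎

In case (a) the potential can be written without further calculation. Eliminating $\tilde X$ from Eq. (4.3) gives $U=\mu+\eta(W/\eta)'$. The partner equation has $W$ replaced by $-W$ and $\eta$ by $\tilde\eta$. The two values at infinity are therefore $v=\mu-\gamma$ and $\tilde v=\mu+\gamma$. Using $\gamma\delta=-M\mu$,

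$$
U=\tilde v+\frac{r}{r^2+b}\left[(v-\tilde v)\,r-2M\,\frac{v+\tilde v}{v-\tilde v}\right].\tag{4.6}
$$

The two even variables are the distinct null lines of a quadratic form on $\mathcal V$, and $\mathcal V$ depends analytically on the parameters. Each line can thus be followed analytically along any interval of allowed frequencies on which $\mathcal C>0$. No switching is required.

The boundary conditions are preserved. The solutions $R^{\rm out}$ and $R^{\rm in}$ become nonzero multiples of $e^{\pm i\Theta}$ at infinity. If $K(r_+)\neq0$, the horizon-ingoing solution $R^b$ becomes a multiple of $e^{-i\Theta}$ at $r_+$. That multiple is nonzero because $C|P(r_+)|^2=\eta(r_+)>0$.

The hypothesis $\mathcal C>0$ cannot be weakened, even if one gives up both regularity and short range.

**Theorem 2.** *Let $X$ be a variable and $N(r)$ a real function without zeros. Suppose that, for large $r$, the map $R\mapsto NX[R]$ is a bijection onto the solutions of a second-order linear equation with real coefficients. Then $\mathcal C>0$.*

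*Proof.* The functions $X[R]$ form a space closed under conjugation. Hence $X[\iota R]=\overline{X[R]}$ defines an antilinear involution $\iota$ on solutions. Since $X$ is injective, $\eta\not\equiv0$. Equation (2.8) then expresses $\iota R$ as a rational combination of $\bar R$ and $\bar R'$.

It follows that the linear map $\iota\mathcal T$ is a variable. It sends $R^{\rm in}$ to a solution asymptotic to $e^{-i\Theta}$ times a Laurent series, that is, to $cR^{\rm in}$ for some constant $c$. Lemma 1 gives $\iota\mathcal T=c$ on all solutions, and $c\ne0$ by Eq. (2.6). Therefore $\mathcal T=\bar c\,\iota$ and $\mathcal C=|c|^2>0$. ∎

## V. Scalar and electromagnetic radiation

For $s=0$, take $X=R$, $\eta=1$ and $U=\lambda$.

For $n=1$, we have $\mathcal C=\lambda^2-4\omega K_0$ and $f=r-\lambda/g$. The space $\mathcal V$ is spanned by $R_1$ and $rR_1-R$, and case (a) holds. Take

$$
X=(r-i\sigma)R_1-R,\qquad \sigma=\frac{-\lambda\pm C}{2\omega}.
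$$

Then $x_+=\mp iC/2\omega$, $x=-g$ and $y=\mp C$. By Eqs. (3.6) and (3.3), $X$ is a multiple of a real variable and $\eta$ is even. Lemma 3 and Eqs. (4.5)–(4.6) give

$$
\eta\propto r^2+\sigma^2,\qquad U=\pm C\,\frac{r^2-\sigma^2}{r^2+\sigma^2}.\tag{5.1}
$$

This is the known radial equation of Refs. [11–13]. At $a=0$ the upper sign gives the Regge-Wheeler equation. Theorem 1 can thus be viewed as extending that radial equation to every integer spin.

## VI. Gravitational radiation

For $n=2$, define

$$
T=\lambda(\lambda+6)-36\omega K_0,\qquad t=T-36iM\omega,\qquad
\tau=\lambda T-3\lambda^2+108a^2\omega^2 .\tag{6.1}
$$

Note that $t\ne0$. The Teukolsky-Starobinsky constant [17] is

$$
\mathcal C=\lambda^2(\lambda+2)^2-8\lambda(5\lambda+6)\omega K_0+96\lambda a^2\omega^2+144\omega^2(K_0^2+M^2),
$$

and it satisfies $9\mathcal C=|t|^2+8\lambda\tau$. Equation (2.3) gives

$$
f_2=-\frac{\lambda}{g},\qquad f_1=\frac{\lambda(\lambda+2)-12\omega K_0-6Mg}{2g^2},\qquad
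f_0=\frac{6a^2+4iK_0f_2-(\lambda+2)f_1}{3g}.
$$

Substitution shows that Eq. (3.5) is solved by

$$
\begin{aligned}
X_1&=(3gr-\lambda)R_2-6gR_1,\\
X_2&=(18gr+t-6\lambda)R_2+6g(3gr-\lambda-6)R_1-54g^2R,
\end{aligned}\tag{6.2}
$$

with $x_+=-t/g$ and $x_+=4\tau/g$ respectively. On $R^{\rm in}$,

$$
e^{i\Theta}R_1\sim-\frac gr-\frac{\lambda-3-2Mg}{r^2},\qquad e^{i\Theta}R_2\sim\frac{g^2}{r}+\frac{g(\lambda-2)}{r^2}.
$$

So $(x,y)=(3g^3,2\lambda g^2)$ for $X_1$, and $(x,y)=(0,g^2\bar t)$ for $X_2$.

Suppose first that $\lambda\tau\neq0$, so that case (a) holds. For real $\xi$, the variable $X=X_2+\xi\bar tX_1$ has

$$
x_+=\frac{4\tau-\xi|t|^2}{g},\qquad x=3g^3\xi\bar t,\qquad y=g^2\bar t\,(1+2\lambda\xi).
$$

Condition (3.6) becomes $\big|4\tau-\xi|t|^2\big|=3C|t||\xi|$. Its solutions are the two roots of

$$
|t|^2\xi(1+\lambda\xi)=2\tau .
$$

For either root, $y/x$ is imaginary, so $\eta$ is even by Eq. (3.3). Choose

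$$
\boxed{\;X=X_2+\xi\,\bar t\,X_1,\qquad \xi=\frac{4\tau}{|t|\,(|t|+3C)}\;}\tag{6.3}
$$

for which $1+\lambda\xi=(|t|+3C)/2|t|>1/2$.

By Lemma 3, $\eta$ is proportional to $|P|^2+h\Delta$ for a constant $h$, where

$$
P=3g(6+\xi\bar t)\,r+t-6\lambda-\lambda\xi\bar t .
$$

Equation (3.3) fixes the $r^2$ coefficient of this expression to be $36\omega^2\xi^2|t|^2$. Hence $h=-432\omega^2(3+\xi T)$. Eliminating $a^2\omega^2$ with Eq. (6.1), the constant term is

$$
|P(0)|^2+ha^2=|t|^2(1+\lambda\xi)^2-4\tau(3+\xi T).
$$

Now use the quadratic for $\xi$ and drop the overall factor $|t|^2$:

$$
\boxed{\;\eta=36\omega^2\xi^2r^2+(1+\lambda\xi)\left[1+(\lambda-6)\xi-2T\xi^2\right]\;}\tag{6.4}
$$

The other root is $\tilde\xi=-(1+\lambda\xi)/\lambda$. Equation (4.5) gives

$$
v=\frac{1+2\lambda\xi}{3\xi},\qquad \tilde v=\frac{\lambda(1+2\lambda\xi)}{3(1+\lambda\xi)},\qquad \frac{v+\tilde v}{v-\tilde v}=1+2\lambda\xi .
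$$

Equation (4.6) then yields

$$
\boxed{\;U=\frac{1+2\lambda\xi}{3(1+\lambda\xi)}\left\{\lambda+\frac{36\omega^2\xi\,r\left[r-6M\xi(1+\lambda\xi)\right]}{\eta}\right\}\;}\tag{6.5}
$$

Equations (6.3)–(6.5) are continuous in $\lambda$, so they also hold where $\lambda\tau=0$. At $\tau=0$ they reduce to $\eta=1$ and $U=\lambda/3$.

Inserting Eqs. (6.4) and (6.5) in Eq. (4.2) gives the gravitational potential. Since $\mathcal C>0$ for every gravitational mode, Theorem 1 shows that the polynomial (6.4) has no zero in $r\ge r_+$. This holds for every $l$, $m$, $a$ and frequency allowed in Sec. II, including the superradiant range.

## VII. Conclusion

For integer spin and real frequency, the radial Teukolsky equation can be made real by a rational transformation exactly when $\mathcal C>0$. In that case it can be given the same form as the scalar equation, with a potential that is also short ranged and nonsingular. The procedure has four steps:

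1. Solve the linear system (3.5).
2. Choose either solution for which $\eta$ is even.
3. Integrate Eq. (1.2) with the potential (4.2).
4. Recover $R$ from Eq. (2.8).

No functions are left to be found by trial. For gravitational radiation, the first two steps are replaced by Eqs. (6.2)–(6.5).

There are some limitations. I have not imposed the requirement of Refs. [7,8] that the equation become the Regge-Wheeler equation at $a=0$, and for $|s|=2$ it instead becomes an equivalent equation with a frequency-dependent potential. The coefficients are algebraic in $\omega$ and $\lambda$, so the transformation is a frequency-domain tool. Regularity has been proved only for real frequencies, and I have not tested numerical performance.
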